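\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rd}[1]{\left\lfloor #1\right\rfloor}
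\newcommand{\ru}[1]{\left\lceil #1\right\rceil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\title{Non-defectivity of Segre products with projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z\subset\p^{e-1}$ be a non-degenerate variety, other than a scroll, whose codimension is at least four and exceeds its dimension. We determine the dimension of every secant variety of the Segre product of $Z$ with two or more projective spaces, provided that the product has dimension at least $4e$: only the unbalanced cases are defective. We reach the same conclusion for the product of any four varieties with a projective space, starting from half of the unbalanced threshold. The proofs are by degeneration to elliptic scrolls.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{$r$-th secant variety} $\sigma_r(X)$ of a variety $X\subset\p^{N-1}$ is the closure of the set of sums of $r$ points of $X$, and $X$ is \emph{$r$-defective} if $\dim\sigma_r(X)<\min\{N,r(\dim X+1)\}-1$. For a Segre-Veronese variety, these dimensions give the rank of a general partially symmetric tensor and govern the uniqueness of its decompositions. Many defective examples are known, and a basic problem is to understand where they come from. In this paper we study the case of factors embedded in degree one, and we allow the other factors to be arbitrary varieties.

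A linear factor of large dimension always creates defects. If $Y\subset\p^{M-1}$ has dimension $m$, then the Segre product $\p^{n_0}\times Y$ is $r$-defective for
\begin{equation}\label{eq:unb}
M-m<r<\min\{n_0+1,M\},
\end{equation}
and in this range its $r$-th secant variety is the variety of $(n_0+1)\times M$ matrices of rank at most $r$. These are the \emph{unbalanced cases} of M.~V.~Catalisano, A.~V.~Geramita and A.~Gimigliano \cite{CGG08}; see \cite{BBCC} for arbitrary $Y$. H.~Abo, G.~Ottaviani and C.~Peterson \cite{AOP} conjectured that Segre varieties have no other defects, apart from a short list with three or four factors. Further defective Segre-Veronese varieties appear in \cite{CGG05} and in the work of H.~Abo and M.~C.~Brambilla \cite{AB}.

Complete results have mostly required higher degrees. After the theorem of J.~Alexander and A.~Hirschowitz \cite{AH} on Veronese varieties, the case of degrees at least three was settled by F.~Galuppi and A.~Oneto \cite{GO} for two factors, and by H.~Abo, M.~C.~Brambilla, F.~Galuppi and A.~Oneto \cite{ABGO} in general. E.~Ballico \cite{Bal} showed that, under a numerical hypothesis, non-defectivity survives multiplication by a line embedded in degree at least two.

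For linear factors, the general methods leave out the values of $r$ closest to the generic rank. The splitting technique, as used in \cite[Section 4]{ABGO}, misses up to $n_0$ values and needs non-defectivity of $Y$ as an input. The bound of A.~Taveira Blomenhofer and A.~Casarotti \cite{TBC} misses about $2\dim X$ values and needs a group action. The authors of \cite{ABGO} ask whether the unbalanced cases are the only defective ones for Segre-Veronese varieties with five or more factors.

Our main result covers every value of $r$. It shows that, when there are at least two linear factors, the phenomenon behind this question has little to do with the other factors being Veronese varieties. All varieties are complex, irreducible, non-degenerate and of positive dimension. We call $Z$ a \emph{scroll} if it is a curve, or if the lines of $Z$ through a general point sweep out a subvariety of codimension at most one.

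\begin{theorem}\label{thm:main}
Let $Z\subset\p^{e-1}$ be a variety which is not a scroll, of codimension at least $\max\{4,\dim Z+1\}$. Let $k\ge1$, let $n_0\ge n_k\ge\dots\ge n_1\ge1$, and set
\[
Y=Z\times\p^{n_1}\times\dots\times\p^{n_k}\subset\p^{M-1},\qquad m=\dim Y,\qquad X=\p^{n_0}\times Y.
\]
If $\dim X\ge4e$, then $X$ is $r$-defective if and only if \eqref{eq:unb} holds.
\end{theorem}

The variety $Z$ may be singular or defective, and the individual $n_i$ are unrestricted. Scrolls and the Veronese surface do give infinite families of other defects, and a lower bound on $\dim X$ that is linear in $e$ cannot be avoided; see Remark~\ref{rem:sharp}. For two projective spaces we have a more precise statement, with no assumption on $\dim X$.

\begin{theorem}\label{thm:two}
Let $Z$ be a variety of codimension $c\ge4$ which is not a scroll. Let $n_0,n_1\ge1$, let $Y=Z\times\p^{n_1}\subset\p^{M-1}$, $m=\dim Y$ and $t=\min\{n_1,c\}$. For $r\le(n_0+1)t$, the variety $\p^{n_0}\times Y$ is $r$-defective if and only if \eqref{eq:unb} holds. If $M\le t(n_0+m+1)$, this is true for all $r$.
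\end{theorem}

With a single linear factor we obtain a result on five factors in which nothing is assumed about the other four.

\begin{theorem}\label{thm:four}
Let $Y\subset\p^{M-1}$ be the Segre product of any four varieties and let $m=\dim Y$. If $n_0+1\ge M/2-m$, then $\p^{n_0}\times Y$ is $r$-defective if and only if \eqref{eq:unb} holds.
\end{theorem}

The unbalanced cases begin at $n_0=M-m+1$. Hence, for every Segre-Veronese variety $Y$ with at least four factors, Theorem~\ref{thm:four} answers the question of \cite{ABGO} for at least half of the remaining values of $n_0$.

The only Segre-Veronese varieties which are not allowed as $Z$ in Theorem~\ref{thm:main} are $\p^2\times\p^2$ and those of minimal degree: projective spaces, rational normal curves, products of a rational normal curve with a projective space, and the Veronese surface. So the theorem applies to tensors with three or four factors as well. Together with a theorem of A.~Massarenti and M.~Mella \cite[Theorem 1.5]{MM}, by which a smooth non-linear $X\subset\p^{N-1}$ is $r$-identifiable if it is not $(r+1)$-defective and $(r+1)(\dim X+1)\le N$, it gives the following.

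\begin{corollary}
Let $X=\p^{n_0}\times Y\subset\p^{N-1}$ satisfy the hypotheses of Theorem~\ref{thm:main} or of Theorem~\ref{thm:four}, and let $n_0\le M-m$.
\begin{enumerate}
\item A general point of $\p^{N-1}$ has $X$-rank $\ru{N/(\dim X+1)}$.
\item If $X$ is smooth and $(r+1)(\dim X+1)\le N$, then $X$ is $r$-identifiable.
\end{enumerate}
\end{corollary}

The proofs rest on one idea. Splitting off a linear factor forces one to round $r/(n_0+1)$ to an integer, and this is where the critical values are lost. On a curve of genus one there are semistable bundles of every rational slope, so no rounding is needed. In Section~\ref{sec:scrolls} we use this to treat the case in which $Y$ is an elliptic scroll. We then degenerate $Y$ to such a scroll. The key step is Proposition~\ref{prop:cone}: every variety of codimension at least four which is not a scroll degenerates, as a linear system, to a cone over a cuspidal elliptic normal curve.

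We do not settle the question of \cite{ABGO} in full. For instance, our results say nothing when no factor is linear. We also do not know the right constant in Theorem~\ref{thm:main}.

\begin{question*}
Does Theorem~\ref{thm:main} hold as soon as $\dim X\ge e$?
\end{question*}

\section{Tools and Background}\label{sec:tools}
A \emph{linear system} is a finite-dimensional space $W$ of holomorphic functions on a connected complex manifold $U$. A projective variety gives a linear system by trivializing $\oo(1)$ on a smooth open subset, and Segre products correspond to tensor products. In this section $m=\dim U$ and $M=\dim W$.

\begin{notation}
Let $0\le q\le M$, let $y_1,\dots,y_{M-q}\in U$ be general, and let $R\subset W$ be the $q$-dimensional space of functions vanishing at these points. For $a\ge1$, $0\le r\le M-q$ and general $v_1,\dots,v_r\in\C^a$, consider
\[
\beta_{a,r}\colon\Hom(\C^a,R)\longrightarrow\bigoplus_{i=1}^rT^*_{y_i}U,\qquad F\longmapsto\big(d_{y_i}F(v_i)\big)_{i}.
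\]
Its source has dimension $aq$ and its target has dimension $rm$. We say that $W$ is \emph{$q$-regular} if all the maps $\beta_{a,r}$ have maximal rank.
\end{notation}

\begin{lemma}\label{lem:terracini}
Let $t\ge1$, $a=n_0+1$, and let $Y\subset\p^{M-1}$ be $q$-regular for $m\le q\le tm$. If $r\le at$, or if $M\le t(a+m)$, then $\p^{n_0}\times Y$ is $r$-defective if and only if \eqref{eq:unb} holds.
\end{lemma}
\begin{proof}
For $r\ge M$ the secant variety fills its ambient space, so let $q=M-r>0$. A hyperplane section $F\in\Hom(\C^a,W)$ is singular at $([v],y)$ if and only if $F(\C^a)$ vanishes at $y$ and $d_yF(v)=0$. By Terracini's lemma, the codimension of the $r$-th secant variety is $\dim\ker\beta_{a,r}$. Since $aM-r(a+m)=aq-rm$, we must decide when $\beta_{a,r}$ has maximal rank.

For $m\le q\le tm$ it does by hypothesis. If $q>tm$, then $r\le at$ under either assumption. The map $\beta_{a,r}$ is then surjective when $\dim R=tm$, and it stays so when $R$ is enlarged. Finally, $m$-regularity implies that $R\to T^*_{y_i}U$ is injective for $q<m$. In that case $\beta_{a,r}$ has rank $q\min\{a,r\}$, which is maximal if and only if $r\ge a$.
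\end{proof}

We need the following form of the splitting technique of \cite{AOP,ABGO}. Specializing $r_1$ of the vectors $v_i$ into $\C^{a_1}$ and $r_2$ of them into a complement $\C^{a_2}$ gives
\begin{equation}\label{eq:split}
\rk\beta_{a_1+a_2,r_1+r_2}\ge\rk\beta_{a_1,r_1}+\rk\beta_{a_2,r_2}.
\end{equation}

\begin{lemma}\label{lem:project}
Let $W$ be the linear system of a projective variety, and let $W'\subset W$ consist of the sections vanishing on a given subset. If $W'$ is $q$-regular and $2q\le\dim W'$, then $W$ is $q$-regular.
\end{lemma}
\begin{proof}
Specialize $\dim W-\dim W'$ of the points $y_i$ to points that cut out $W'$. By semicontinuity, $\beta_{a,r}$ has maximal rank for $W$ whenever $r\le q$. For arbitrary $(a,r)$ write $a=jm+a'$ with $1\le a'\le m$. If $rm\le aq$, then $r\le jq+\rd{a'q/m}$, so $(a,r)$ is a sum of pairs for which $\beta$ is surjective. If $rm\ge aq$, then $r\ge jq+\ru{a'q/m}$, so $(a,r)$ is a sum of pairs for which $\beta$ is injective. We conclude by \eqref{eq:split}.
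\end{proof}

Regularity is unaffected by shrinking $U$, by changing coordinates, and by multiplying $W$ by a nowhere vanishing function. Suppose that, after such operations depending on a parameter $\epsilon$, a basis of $W$ (also depending on $\epsilon$) converges locally uniformly to a basis of a linear system $W_0$. We then say that $W$ \emph{degenerates} to $W_0$, and we use the same word for a finite chain of such steps. By semicontinuity of the rank, \emph{if $W_0$ is $q$-regular, then so is $W$}. A degeneration of one factor of a tensor product gives a degeneration of the product.

The basic example is \emph{scaling} a set of coordinates $\xi$, that is, substituting $\epsilon\xi$ for $\xi$. The limit is spanned by the parts of lowest degree in $\xi$ of the elements of $W$.

We turn to vector bundles. From now on $C$ is a smooth or cuspidal plane cubic. Then $\chi=\deg$, and $\Ext^1(\cE,\cF)=\Hom(\cF,\cE)^*$ for vector bundles. Stable bundles exist for every coprime rank and degree, by M.~Atiyah \cite{At} in the smooth case and by \cite{BDG,BK} in the cuspidal case. The stack of vector bundles of given rank and degree is smooth and irreducible, as it is on any integral projective curve. We write tensor products with line bundles by juxtaposition.

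Let $\mu_{\min}(\cE)$ be the smallest slope of a non-zero torsion-free quotient of $\cE$. For an integer $t$, we call $\cE$ \emph{$t$-positive} if $H^1(\cE\cP^{-1})=0$ for a general line bundle $\cP$ of degree $t$. This property passes to direct sums and to smaller $t$, and line bundles of degree at least $t$ have it. By Serre duality, and because $H^1$ is right exact,
\begin{equation}\label{eq:pos}
\mu_{\min}(\cE)>t\ \Longrightarrow\ \cE\text{ is $t$-positive}\ \Longrightarrow\ \mu_{\min}(\cE)\ge t.
\end{equation}
A \emph{modification} of $\cE$ of colength $s$ is the kernel of a surjection $\cE\to\bigoplus_{i=1}^s\C_{p_i}$, where the $p_i$ are distinct smooth points.

\begin{lemma}\label{lem:modif}
Let $\cE$ be a vector bundle on $C$.
\begin{enumerate}
\item If $\cE$ is $t$-positive, then a general modification $\cK\subset\cE$ of slope $t$ satisfies $H^0(\cK\cP^{-1})=H^1(\cK\cP^{-1})=0$ for general $\cP$ of degree $t$. In particular, $\cK$ is semistable.
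\item Suppose that $\Hom(\cE,\cK)=0$ for some modification $\cK$ of colength at most $s$. Then a general modification $\cG$ of colength $s$ is a direct sum of $g=\gcd(\rk\cG,\deg\cG)$ stable bundles of equal rank and degree, whose determinants form a general $g$-tuple.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each general condition lowers $h^0(\cE\cP^{-1})=\chi(\cE\cP^{-1})$ by one, until it reaches zero.

(2) By semicontinuity $\Hom(\cE,\cG)=0$, so $\Ext^1(\cG,\cE)=0$. Thus the Kodaira-Spencer map $\Hom(\cG,\cE/\cG)\to\Ext^1(\cG,\cG)$ is surjective, and $\cG$ is a general bundle of its rank and degree. Now let $\cS$ be a stable bundle of rank $\rk\cG/g$ and degree $\deg\cG/g$, and let $\cP_1,\dots,\cP_g$ be general line bundles of degree zero. The group $\Ext^1(\cS\cP_i,\cS\cP_j)$ vanishes for $i\ne j$ and equals $H^1(\oo_C)$ for $i=j$. So the family of sums $\bigoplus\cS\cP_i$ has surjective Kodaira-Spencer map too, and it contains the general bundle.
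\end{proof}

\begin{lemma}\label{lem:syz}
Let $\cM$ be a line bundle of degree $b\ge2$, and let $\cS$ be the kernel of $H^0(\cM)\otimes\oo_C\to\cM$. Then $\mu_{\min}(\cS)=-b/(b-1)$.
\end{lemma}
\begin{proof}
The bundle $\cS$ has rank $b-1$ and degree $-b$. Let $\cT\subset\cS$ be saturated of rank $s$, with $0<s<b-1$. The smallest subspace $V\subset H^0(\cM)$ with $\cT\subset V\otimes\oo_C$ has dimension at least $s+1$, and $V^*$ injects into $\Hom(\cT,\oo_C)=H^1(\cT)^*$. Since $H^0(\cT)=0$, we get $\chi(\cT)\le-s-1$. Hence $\cS/\cT$ has slope at least $-1$.
\end{proof}

\section{Elliptic scrolls}\label{sec:scrolls}
Let $\cE$ be a vector bundle of rank $m$ on $C$. We denote by $W(\cE)$ the linear system $H^0(\cE)$ on the bundle of one-dimensional quotients of $\cE$. In a local frame, the section $(f_1,\dots,f_m)$ is the function $f_1(\tau)+\xi_2f_2(\tau)+\dots+\xi_mf_m(\tau)$, where $\tau$ is a coordinate on $C$.

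The next proposition is in the spirit of the lemma of A.~Hirschowitz on the tensor product of two general bundles on a curve. That lemma was related to secant varieties of fibrations over curves by I.~Choe and G.~H.~Hitching, see \cite{CH}. Here the two bundles are modified at the same points, so they are not independent.

\begin{proposition}\label{prop:scroll}
Let $t$ be an integer with $\mu_{\min}(\cE)>t$. If $m\le q\le tm$ and $\deg\cE>q+m$, then $W(\cE)$ is $q$-regular.
\end{proposition}
\begin{proof}
We have $H^1(\cE)=0$, so the number of points $y_i$ is $s=\deg\cE-q>m$. Each $y_i$ is a point $p_i\in C$ together with a quotient $\cE_{p_i}\to\C$. These data define a general modification $\cG\subset\cE$ of degree $q$, with $R=H^0(\cG)$. By \eqref{eq:pos} and Lemma~\ref{lem:modif}(1), $\cE$ has a semistable modification $\cK$ of slope $t$, and $\Hom(\cE,\cK)=0$. So Lemma~\ref{lem:modif}(2) gives $\cG=\cS_1\oplus\dots\oplus\cS_g$, with $\cS_j$ stable of slope $q/m$ and with general determinants.

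We may assume that $r\ge a$. Indeed, since $q\ge m$, that case shows that $\beta_{r,r}$ is surjective, and then so is $\beta_{a,r}$ for $a>r$, by \eqref{eq:split}. Let $\cF\supset\oo_C^a$ be the bundle obtained by allowing a simple pole at $p_i$ in the direction $v_i$, for $i\le r$. It has degree $r$. Its dual is a general modification of $\oo_C^a$, so it is semistable by Lemma~\ref{lem:modif}(2), applied with $\cK=\bigoplus_{i\le a}\oo_C(-p_i)$.

Take local coordinates in which $y_i$ is $\tau=\xi=0$. A section of $\cG$ has $f_1(0)=0$, and its differential at $y_i$ is $(f_1'(0),f_2(0),\dots,f_m(0))$. This is its value in the fibre $\cG_{p_i}$. Therefore
\[
\ker\beta_{a,r}=\Hom(\cF,\cG),\qquad\chi(\cF^*\otimes\cG)=aq-rm.
\]
If $r/a>q/m$, semistability gives $\Hom(\cF,\cG)=0$. If $r/a<q/m$, it gives $\Ext^1(\cF,\cG)=\Hom(\cG,\cF)^*=0$. In both cases the rank is maximal.

Let $r/a=q/m$. By \eqref{eq:split} we may assume that $a$ and $r$ are coprime, so that $\cF$ is stable. If $\Hom(\cF,\cG)\ne0$, then $\cF\cong\cS_j$ for some $j$, and
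\[
\oo_C(p_1+\dots+p_r)\cong\det\cS_j.
\]
If $r=s$, this says $\det\cS_j\otimes\det\cG\cong\det\cE$, which fails for general determinants. If $r<s$, then by symmetry every sum of $r$ of the points $p_1,\dots,p_s$ is the determinant of some $\cS_j$. These sums are pairwise inequivalent, and there are at least $s>m\ge g$ of them, a contradiction.
\end{proof}

The next two lemmas turn the product of an elliptic scroll and a projective space into another elliptic scroll. Let $B=H^0(\oo_{\p^n}(1))$.

\begin{lemma}\label{lem:graph}
Let $\cL$ and $\cM$ be line bundles, let $\cK$ be a vector bundle, and let $0\to\cS\to B\otimes\oo_C\to\cM\to0$ be exact. Assume that $H^1(\cL\cS)=0$ and that $H^0(\cK)\otimes B\to H^0(\cK\cM)$ is bijective. Then $W(\cL\oplus\cK)\otimes B$ degenerates to $W(\cL\cM\oplus\cL\cS\oplus\cK\cM)$.
\end{lemma}
\begin{proof}
The sequence defines a map $C\to\p^n$, written $u_j=u_j(\tau)$ in affine coordinates. The functions $\eta_j=u_j-u_j(\tau)$ form a local frame of $\cS$, and we scale them. An element of $H^0(\cL)\otimes B$ has the form $f(\tau)+\sum f_j(\tau)\eta_j$, where $f$ is its image in $H^0(\cL\cM)$. Since $H^1(\cL\cS)=0$, the limit of $H^0(\cL)\otimes B$ is $H^0(\cL\cM)\oplus H^0(\cL\cS)$. The limit of $H^0(\cK)\otimes B$ is its restriction to $\eta=0$, which is $H^0(\cK\cM)$.
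\end{proof}

We say that a bundle has \emph{type $t$} if it is of the form $\cL_0\oplus\cF$, where $\cF$ is $t$-positive and $\cL_0$ is a line bundle of degree at least $t+2$.

\begin{lemma}\label{lem:step}
Let $\cE$ have rank $m\ge2$, degree $h$ and type $t\ge2$. If $t'\le\min\{t(n+1),\,h-tm\}$, then $W(\cE)\otimes B$ degenerates to $W(\cE')$ for a bundle $\cE'$ of type $t'$.
\end{lemma}
\begin{proof}
Write $\cE=\cL_0\oplus\cF$, and take $\cK\subset\cF$ and $\cP$ as in Lemma~\ref{lem:modif}(1). For every smooth point $p$ there is a non-zero map $\cP\to\cL_0(-p)$. Hence $\Hom(\cL_0(-p),\cK)=0$, and by duality $\cK^*\cL_0$ is generated by its sections at $p$. The map $\cK\to\cF$ drops rank by one at finitely many smooth points, and a general map $\cK\to\cL_0$ is non-zero on the corresponding kernels. Together they embed $\cK$ as a subbundle of $\cE$. The quotient is a line bundle $\cL$ of degree $h-t(m-1)$. Since $H^1(\cK)=0$, scaling the coordinates attached to a frame of $\cK$ degenerates $W(\cE)$ to $W(\cL\oplus\cK)$.

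Choose a base-point-free pencil in $H^0(\cP)$ and identify $B$ with its $n$-th symmetric power. This gives an exact sequence
\[
0\to(\cP^{-1})^{\oplus n}\to B\otimes\oo_C\to\cP^n\to0.
\]
Lemma~\ref{lem:graph} applies, because $\deg\cL\cP^{-1}=h-tm>0$ and $\cK\cP^{-1}$ has no cohomology. We obtain
\[
\cE'=\cL\cP^n\oplus(\cL\cP^{-1})^{\oplus n}\oplus\cK\cP^n.
\]
The second summand is $(h-tm)$-positive, the third is $t(n+1)$-positive, and the first has degree $(h-tm)+t(n+1)\ge t'+2$.
\end{proof}

\section{Elliptic cones and proof of Theorem~\ref{thm:two}}\label{sec:cone}

\begin{proposition}\label{prop:cone}
Let $Z$ be a variety of dimension $z$ and codimension $c\ge4$ which is not a scroll. Then its linear system degenerates to $W(\cL\oplus\oo_C^{z-1})$, where $C$ is the cuspidal cubic and $\cL$ is a line bundle of degree $c+2$.
\end{proposition}

A general surface section $S\subset\p^{c+2}$ of $Z$ is not covered by lines. Let $W$ be its linear system, of dimension $c+3$. We use the Kronecker-Castelnuovo theorem \cite{Cas}: a surface in $\p^3$ with a two-dimensional family of reducible plane sections is either covered by lines or a Steiner quartic. Since $\deg S\ge5$, applying it to a general projection of $S$ shows that \emph{a general tangent hyperplane section of $S$ is irreducible}.

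Fix local coordinates $(x,y)$ on $S$. For a point $(x_0,y_0)$ and a polynomial $u=u_1\bar x+u_2\bar x^2+\cdots$, where $\bar x=x-x_0$, set
\[
y_u=y-y_0-u,\qquad J_\ell=(\bar x^\ell,\ \bar x^2y_u,\ y_u^2).
\]
For $\ell\ge2$ this ideal has colength $\ell+2$. The proof of the following lemma ends with a stationarity argument, of the kind used by B.~\AA dlandsvik \cite{Adl} and in \cite{TBC}.

\begin{lemma}\label{lem:jets}
For general $x_0,y_0,u$, the map $W\to\oo_S/J_{c+1}$ is bijective.
\end{lemma}
\begin{proof}
We show by induction that $W\to\oo_S/J_\ell$ is surjective for $4\le\ell\le c+1$.

For $\ell=4$ we use the fundamental forms of $S$ at a general point, see \cite{GH}. Since $\dim W\ge7$, the third fundamental form is non-zero. The partial derivatives of its cubics belong to the second fundamental form. If the latter were one-dimensional, it would thus be spanned by a square; the Gauss map would be degenerate and $S$ would be covered by lines. So it has dimension at least two. For general $u_1$, the second fundamental form then surjects onto the span of $\bar x^2$ and $\bar xy_u$, and the third onto that of $\bar x^3$. This proves the case $\ell=4$.

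Assume surjectivity for some $\ell$ with $4\le\ell\le c$, and let $R=W\cap J_\ell\ne0$. Suppose that surjectivity fails for $\ell+1$, so that $R\subset J_{\ell+1}$ for general parameters. For $g\in W$, let $\alpha_n(g)$ and $\gamma_n(g)$ be the coefficients of $\bar x^n$ in the restrictions of $g$ and $\partial g/\partial y$ to the curve $y_u=0$, with $\gamma_n=0$ for $n<0$. The space $R$ is defined by the independent functionals $\alpha_0,\dots,\alpha_{\ell-1},\gamma_0,\gamma_1$, and on $W$ we have
\[
\alpha_\ell=\sum_{n<\ell}\lambda_n\alpha_n+\lambda'\gamma_0+\lambda''\gamma_1,
\]
with coefficients depending holomorphically on the parameters. For $i\ge2$ we have $\partial\alpha_n/\partial u_i=\gamma_{n-i}$, while $\gamma_0$ and $\gamma_1$ do not depend on $u_i$. Differentiating and restricting to $R$, we get
\[
\gamma_{\ell-i}=\sum_{n<\ell}\lambda_n\gamma_{n-i}\quad\text{on }R.
\]
Taking $i=\ell-2,\dots,2$ in turn shows that $\gamma_2,\dots,\gamma_{\ell-2}$ vanish on $R$. So the derivatives of the equations of $R$ with respect to $u_2,u_3,\dots$ vanish on $R$, and $R$ depends only on $(x_0,y_0,u_1)$.

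Let $\bar y=y-y_0-u_1\bar x$, and let $I_n$ be the ideal generated by the monomials $\bar x^i\bar y^j$ with $i+2j\ge n$. An element of $R$ vanishes to order $\ell+1$ on every parabola $\bar y=u_2\bar x^2$, so $R\subset I_{\ell+1}$. On the other hand $I_\ell\subset J_\ell$, because $\ell\ge4$. Hence
\[
R=W\cap I_\ell=W\cap I_{\ell+1}.
\]
The vector fields $\partial_{x_0}+u_1\partial_{y_0}$ and $\partial_{u_1}$ send a family of elements of $I_{\ell+1}$ into $I_\ell$. So $R$ is constant along both of them, and along their bracket. These three fields span the tangent space of the parameters $(x_0,y_0,u_1)$, so $R$ is constant. Its elements vanish at the general point $(x_0,y_0)$, and therefore $R=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Let $\xi_1,\dots,\xi_{z-2}$ be the linear forms that cut out $S$. Scaling them degenerates the system of $Z$ to $W\oplus\langle\xi_1,\dots,\xi_{z-2}\rangle$. So it suffices to treat $S$.

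Let $J'=(\bar x^{c+1},\bar xy_u,y_u^2)$. By Lemma~\ref{lem:jets}, $W\to\oo_S/J'$ is surjective, and its kernel is spanned by a function $f\equiv\bar xy_u\pmod{J_{c+1}}$. The curve $f=0$ has a node at $(x_0,y_0)$, and one of its branches satisfies $y_u=O(\bar x^c)$. Hence $f$ determines $(u_1,\dots,u_{c-1})$ up to two choices. The hyperplanes tangent at the point form a $\p^{c-1}$, so $f$ is a general tangent hyperplane. Its section is then irreducible and generically reduced, so the multiples of $f$ are the only elements of $W$ that vanish on the branch.

Choose new analytic coordinates in which $f=xy$ and the branch is $y=0$. Then $J'=(x^{c+1},xy,y^2)$, and $W$ has a basis $g_0,\dots,g_c,g,f$ with $g_i\equiv x^i$ and $g\equiv y$ modulo $J'$. By the previous paragraph, $g(x,0)=\lambda x^\mu+O(x^{\mu+1})$ with $\lambda\ne0$ and $\mu\ge c+1$. Substituting $(\epsilon x,\epsilon^\mu y)$ for $(x,y)$ degenerates $W$ to
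\[
\langle1,x,\dots,x^c,\ y+\lambda x^\mu,\ xy\rangle.
\]
Now take $x$ and $\xi=xy-1$ as coordinates and scale $\xi$. The limit is
\[
\langle1,x,\dots,x^c,\ \varphi(x),\ \xi\rangle,\qquad\varphi(x)=x^{-1}+\lambda x^\mu.
\]
The derivative $\varphi^{(c+1)}$ is a combination of $x^{-c-2}$ and $x^{\mu-c-1}$ with non-zero coefficients, so it has a simple root $x_1\ne0$. Scaling $\tau=x-x_1$, we arrive at
\[
\langle1,\tau,\dots,\tau^c,\ \tau^{c+2},\ \xi\rangle.
\]
The functions $1,\tau,\dots,\tau^c,\tau^{c+2}$ form the complete linear series of a line bundle $\cL$ of degree $c+2$ on the rational curve with an ordinary cusp at $\tau=\infty$. So the last system is $W(\cL\oplus\oo_C)$.
\end{proof}

\begin{corollary}\label{cor:first}
Let $Z$ be as in Proposition~\ref{prop:cone}, let $n\ge1$ and $m=z+n$.
\begin{enumerate}
\item $Z\times\p^n$ is $q$-regular for $m\le q\le m\min\{n,c\}$.
\item If $t\le\min\{n+1,c\}$, then the linear system of $Z\times\p^n$ degenerates to $W(\cE)$ for a bundle $\cE$ of type $t$.
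\end{enumerate}
\end{corollary}
\begin{proof}
Let $\cM$ be a line bundle of degree $n+1$ on $C$, identify $B$ with $H^0(\cM)$, and let $\cS$ be as in Lemma~\ref{lem:syz}. Then $\mu_{\min}(\cL\cS)=c+1-1/n>0$. By Proposition~\ref{prop:cone} and Lemma~\ref{lem:graph} with $\cK=\oo_C^{z-1}$, the system of $Z\times\p^n$ degenerates to $W(\cE)$, where
\[
\cE=\cL\cM\oplus\cL\cS\oplus\cM^{\oplus(z-1)}.
\]
For $n\ge2$ we have $\mu_{\min}(\cL\cS)>c$, and for $n=1$ the bundle $\cL\cS$ is a line bundle of degree $c$. This gives (2). It also gives $\mu_{\min}(\cE)>t$ for $t=\min\{n,c\}$. Since $\deg\cE=(n+1)(c+2)+(n+1)(z-1)>(t+1)m$, statement (1) follows from Proposition~\ref{prop:scroll}.
\end{proof}

Theorem~\ref{thm:two} follows from Corollary~\ref{cor:first}(1) and Lemma~\ref{lem:terracini}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We multiply $Z$ by the projective spaces one at a time. The one inequality which takes some work is proved in Appendix~\ref{app}.

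\begin{notation}\label{not:main}
Let $z=\dim Z$ and $D=\dim X+1$. For $0\le i\le k$ let
\[
Y_i=Z\times\p^{n_1}\times\dots\times\p^{n_i}\subset\p^{h_i-1},\qquad m_i=\dim Y_i,\qquad x_i=h_i/D,
\]
and let $c_i=h_i-m_i-1$ be the codimension of $Y_i$. The hypotheses give $z\ge2$, $e\ge z+5$, $e\ge2z+2$ and $D>4e$.
\end{notation}

Lines in a Segre product lie in the fibres of the projections, so no $Y_i$ is a scroll. Moreover $h_i\ge2m_i+2$, so $c_i\ge h_i/2$, and $c_i\ge4$. Thus Corollary~\ref{cor:first} applies to each $Y_i$. By Lemma~\ref{lem:terracini} it suffices to prove that $Y$ is $q$-regular for $m\le q\le m\ru{x_k}$.

Suppose first that $x_{k-1}\le1/2$. Then $x_k\le(n_k+1)/2\le n_k$. Since $D\ge2(n_k+1)$, we also have $x_k\le h_{k-1}/2\le c_{k-1}$. So we conclude by Corollary~\ref{cor:first}(1), applied to $Y_{k-1}$.

Suppose now that $x_{k-1}>1/2$. Since $x_0<1/4$, there is a largest $j$ with $x_j\le1/2$, and $j\le k-2$. Set
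\[
t_i=\ru{x_i+1/2}\quad\text{for }j<i<k,\qquad t_k=\ru{x_k}+1.
\]
These integers are at least $2$. We claim that, for $j<i\le k$, the system of $Y_i$ degenerates to $W(\cE_i)$ with $\cE_i$ of type $t_i$. Such a bundle has rank $m_i$ and degree $h_i$.

For $i=j+1$ we have $x_{j+1}+1/2\le n_{j+1}+1$. Since $D\ge3(n_{j+1}+1)$, we also have $x_{j+1}+1/2\le h_j/3+1/2\le c_j$. So Corollary~\ref{cor:first}(2) applies to $Y_j$. To pass from $i$ to $i+1$ we check the two conditions of Lemma~\ref{lem:step}:
\begin{enumerate}
\item $t_i(n_{i+1}+1)\ge x_{i+1}+1$, so $t_i(n_{i+1}+1)\ge\ru{x_{i+1}}+1\ge t_{i+1}$;
\item $h_i-t_im_i\ge\ru{x_{i+1}}+1\ge t_{i+1}$, by Lemma~\ref{lem:num}.
\end{enumerate}
This proves the claim. By \eqref{eq:pos} we have $\mu_{\min}(\cE_k)\ge t_k>\ru{x_k}$, and $\deg\cE_k>t_km$. Proposition~\ref{prop:scroll} now gives the required regularity. \hfill\qedsymbol

\begin{remark}\label{rem:sharp}
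The following examples show the role of the hypotheses.
\begin{enumerate}
\item If $Z$ is the scroll $\p^1\times\p^1$ embedded by $\oo(1,d)$, then $Z\times\p^{n_1}\times\p^{n_0}$ has defects outside \eqref{eq:unb} for infinitely many pairs $(n_0,n_1)$; see \cite{AOP} for $d=1$ and \cite[Theorem 3.9]{AB} for $d\ge2$.
\item If $Z$ is the Veronese surface, then $Z\times\p^n\times\p^n$ is $(3n+2)$-defective. Indeed, the secant variety is expected to fill the ambient space, but, as in \cite{CGG05}, the product of the forms of multidegrees $(1,1,0)$ and $(1,0,1)$ through $3n+2$ general points is singular at all of them.
\item Let $Z$ be a cone and let $u=\prod_{i=0}^k(n_i+1)$. Projection from a point of the vertex shows that $\dim\sigma_r(X)+1\le r\dim X+u$. So $X$ is $(u+1)$-defective as soon as $e\ge2\dim X+2$, whatever the $n_i$ are, and this value of $r$ is outside \eqref{eq:unb}.
\end{enumerate}
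\end{remark}

\section{Four factors and proof of Theorem~\ref{thm:four}}\label{sec:four}
In this section $C$ is smooth. Let $H_1,\dots,H_4$ be general line bundles of degree two. They embed $C$ in $(\p^1)^4$, and the multiplication $H^0(H_i)\otimes H^0(H_j)\to H^0(H_iH_j)$ is bijective for $i\ne j$. Let $\cL=H_1H_2H_3H_4$, and let $\cN$ be the conormal bundle of $C$ twisted by $\cL$.

\begin{lemma}\label{lem:core}
We have $\mu_{\min}(\cN)>2$. Scaling the coordinates normal to $C$ degenerates the linear system of the Segre variety $(\p^1)^4$ to $W(\cL\oplus\cN)$.
\end{lemma}
\begin{proof}
The conormal bundle is the kernel of the map $\bigoplus H_i^{-2}\to\oo_C$ given by the ramification divisors of the four double covers. So $\cN$ has rank $3$ and degree $8$.

The condition $\mu_{\min}(\cN)>2$ is open. We check it when the $H_i$ are the four square roots of a line bundle $\cM$ of degree four. Their ramification divisors are then disjoint members of $|\cM|$, and they are permuted by the translations by $4$-torsion points. They span $|\cM|$, because the theta group acts irreducibly on $H^0(\cM)$. Hence $\cN=\cS\cL\cM^{-1}$, with $\cS$ as in Lemma~\ref{lem:syz}, and $\mu_{\min}(\cN)=8/3$.

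We return to general $H_i$. Since $h^0(\cL)+h^0(\cN)=16$, it remains to see that no non-zero form $F$ of multidegree $(1,1,1,1)$ is singular along $C$. Such a form gives a non-zero element of $H^0(H_1H_2)\otimes H^0(H_3H_4)$, that is, a section on $C\times C$, which vanishes doubly along the diagonal. Restrict it to a general curve $\{(p,p'):p+p'=p_0\}$. We get a section of a line bundle of degree $8$ with double zeros at the four points $p$ such that $2p=p_0$. Removing these zeros leaves the line bundle $H_1H_2(H_3H_4)^{-1}$, which has no sections. So $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Lemma~\ref{lem:terracini} with $t=2$, we must show that $Y$ is $q$-regular for $m\le q\le2m$. Let $m_1,\dots,m_4$ be the dimensions of the four factors. Projecting the $i$-th factor from a suitable number of its general points gives a dominant map to $\p^{m_i}$. The tensor product of the four resulting systems consists of the sections vanishing on a union of fibres of $Y$, and it is locally the system of $\p^{m_1}\times\dots\times\p^{m_4}$.

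Take affine coordinates on this Segre variety, and let $s_i$ be the first coordinate on the $i$-th factor. For each of the other $m-4$ coordinates $\xi$, choose two factors $j\ne l$ different from that of $\xi$. Let $W'$ be spanned by the $16$ square-free monomials in $s_1,\dots,s_4$, together with
\[
\xi,\quad\xi s_j,\quad\xi s_l,\quad\xi s_js_l
\]
for every $\xi$. It has dimension $4m\ge2q$, and it consists of the sections vanishing at a set of coordinate points. By two applications of Lemma~\ref{lem:project}, it suffices to show that $W'$ is $q$-regular.

Scale the coordinates normal to $C$ in $(\p^1)^4$ and keep the $\xi$ fixed. By Lemma~\ref{lem:core}, $W'$ degenerates to $W(\cE)$, where $\cE$ is the sum of $\cL$, $\cN$ and $m-4$ line bundles $H_jH_l$ of degree four. Since $\mu_{\min}(\cE)>2$ and $\deg\cE=4m>q+m$, Proposition~\ref{prop:scroll} applies.
\end{proof}

\appendix
\section{Numerical Computations}\label{app}
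We keep Notation~\ref{not:main}.

\begin{lemma}\label{lem:num}
If $1\le i<k$, $x_i>1/2$ and $t=\ru{x_i+1/2}$, then $tm_i+\ru{x_{i+1}}+1\le h_i$.
\end{lemma}
\begin{proof}
In this proof we write $h,m,x$ for $h_i,m_i,x_i$, and we set
\[
\ell=m-z,\qquad P=h/e=\prod_{j=1}^{i}(n_j+1),\qquad w=D-m-1.
\]
We have $w\ge2n_{i+1}$, so $x_{i+1}\le x(w+2)/2=h/2-x(m-1)/2$. It therefore suffices to prove that
\begin{equation}\label{eq:num}
2tm+2\le h+x(m-1).
\end{equation}

Suppose that $t=2$. Since $P>4x>2$, we have $P\ge3$. Also $P\ge\ell+1$ and $e\ge2z+2\ge6$. Hence
\[
h=2e+e(P-2)\ge4z+6P-8\ge4z+4P-2\ge4m+2,
\]
which gives \eqref{eq:num}.

Suppose that $t\ge3$, so that $x>3/2$. Since $t<x+3/2$, inequality \eqref{eq:num} follows from
\begin{equation}\label{eq:num2}
xw\ge3m+2.
\end{equation}
This is clear if $D\ge3m+3$, so let $D\le3m+2$. From $z+1\le e/2<D/8$ and $D>28$ we get $\ell>5D/24>5$. Next, $\ell\le in_i\le iw/2$, and so
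\[
\tfrac78D<D-z-1=\ell+w\le\tfrac{i+2}2\,w.
\]
Expanding the product $P$ up to degree two, we find
\[
P\ge1+\ell+\tfrac{i-1}2\,\ell\ge\tfrac13(i+2)(\ell+1).
\]
Combining these inequalities with $e\ge(z-2)+7$ and $\ell\ge6$, we obtain
\[
xw=\frac{ePw}{D}>\frac{7e(\ell+1)}{12}\ge3(z-2)+4(\ell+1)\ge3m+2.
\]
This proves \eqref{eq:num2}.
\end{proof}

\begin{thebibliography}{ABGO24}

\bibitem[AB12]{AB} H.~Abo and M.~C.~Brambilla, \emph{New examples of defective secant varieties of Segre-Veronese varieties}, Collect. Math. 63 (2012); arXiv:1101.3202.

\bibitem[ABGO24]{ABGO} H.~Abo, M.~C.~Brambilla, F.~Galuppi and A.~Oneto, \emph{Non-defectivity of Segre-Veronese varieties}, arXiv:2406.20057.

\bibitem[AOP09]{AOP} H.~Abo, G.~Ottaviani and C.~Peterson, \emph{Induction for secant varieties of Segre varieties}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem[\AA dl88]{Adl} B.~\AA dlandsvik, \emph{Varieties with an extremal number of degenerate higher secant varieties}, J. Reine Angew. Math. 392 (1988).

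\bibitem[AH95]{AH} J.~Alexander and A.~Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. 4 (1995).

\bibitem[Ati57]{At} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) 7 (1957).

\bibitem[Bal23]{Bal} E.~Ballico, \emph{Partially symmetric tensors and the non-defectivity of secant varieties of products with a projective line as a factor}, arXiv:2306.05932.

\bibitem[BBCC13]{BBCC} E.~Ballico, A.~Bernardi, M.~V.~Catalisano and L.~Chiantini, \emph{Grassmann secants, identifiability, and linear systems of tensors}, Linear Algebra Appl. 438 (2013).

\bibitem[BDG09]{BDG} L.~Bodnarchuk, Yu.~Drozd and G.-M.~Greuel, \emph{Simple vector bundles on plane degenerations of an elliptic curve}, arXiv:0903.4966.

\bibitem[BK06]{BK} I.~Burban and B.~Kreu\ss ler, \emph{Derived categories of irreducible projective curves of arithmetic genus one}, Compos. Math. 142 (2006).

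\bibitem[Cas94]{Cas} G.~Castelnuovo, \emph{Sulle superficie algebriche che ammettono un sistema doppiamente infinito di sezioni piane riduttibili}, Rend. Accad. Lincei (5) 3 (1894).

\bibitem[CGG05]{CGG05} M.~V.~Catalisano, A.~V.~Geramita and A.~Gimigliano, \emph{Higher secant varieties of Segre-Veronese varieties}, in: Projective varieties with unexpected properties, de Gruyter, 2005.

\bibitem[CGG08]{CGG08} M.~V.~Catalisano, A.~V.~Geramita and A.~Gimigliano, \emph{On the ideals of secant varieties to certain rational varieties}, J. Algebra 319 (2008).

\bibitem[CH15]{CH} I.~Choe and G.~H.~Hitching, \emph{Non-defectivity of Grassmannian bundles over a curve}, arXiv:1501.01280.

\bibitem[GO22]{GO} F.~Galuppi and A.~Oneto, \emph{Secant non-defectivity via collisions of fat points}, Adv. Math. 409 (2022).

\bibitem[GH79]{GH} P.~Griffiths and J.~Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) 12 (1979).

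\bibitem[MM24]{MM} A.~Massarenti and M.~Mella, \emph{Bronowski's conjecture and the identifiability of projective varieties}, Duke Math. J. 173 (2024).

\bibitem[TBC23]{TBC} A.~Taveira Blomenhofer and A.~Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\end{thebibliography}

\end{document}
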